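\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{The Sharp Rate of Homogenization for Brownian Motion in an $N$-scale Periodic Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider overdamped Langevin dynamics in a potential with one macroscale and $N$ periodic microscales $\ep,\ldots,\ep^N$, all fully coupled. Duncan and Pavliotis showed that the process converges weakly to a reversible diffusion with multiplicative noise. We prove that the $p$-Wasserstein distance between the two laws on path space, with the uniform norm, is $O(\ep\log(1/\ep))$. This holds in every dimension, for every $N$ and for every finite $p$. We also prove a matching lower bound under an explicit nondegeneracy condition, which for $N=1$ holds whenever the potential oscillates at all. The upper bound extends to arbitrary separated scales and does not require confinement.
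\end{abstract}

\section{Introduction}
Energy landscapes in molecular systems are often rough on several length scales at once. A standard model for motion in such a landscape, going back to Zwanzig \cite{Zw}, is the overdamped Langevin equation
\begin{equation}\label{eq:sde}
dX^\ep_t=-\nabla V^\ep(X^\ep_t)\,dt+\sqrt{2\sigma}\,dW_t ,
\end{equation}
where $\sigma>0$ is the temperature and $V^\ep$ oscillates rapidly. In applications one replaces \eqref{eq:sde} by a coarse-grained equation. Many quantities of interest, such as the largest excursion from a metastable state, depend on the whole trajectory. It is therefore natural to ask how closely the trajectories of the two models can be matched.

The qualitative theory is well understood. Reiterated homogenization was developed in \cite{BLP,AB}, and sums of periodic potentials with bounded scale ratios were studied in \cite{BO}. Duncan and Pavliotis \cite{DP}, and in the published version Duncan, Duong and Pavliotis \cite{DDP}, treated the fully coupled potential
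\[
V^\ep(x)=V(x,x/\ep,\ldots,x/\ep^N).
\]
They showed that $X^\ep$ converges weakly in $C([0,T];\R^d)$ to a diffusion $X^0$ which is driven by the free energy and has a space-dependent diffusion tensor. The argument is by compactness and gives no rate.

Rates are known for quantities that involve a single time, and for the associated PDEs. For elliptic equations with several scales, Niu, Shen and Xu \cite{NSX} bounded the $L^2$ error by the largest ratio of consecutive scales. This was refined for analytic coefficients in \cite{NXZ} and extended to infinitely many scales in \cite{SXZ}. Heat kernels with one periodic scale are studied in \cite{No,GS,Wa}. For fully coupled two-scale diffusions, Xie and Zhang \cite{XZ} obtain a weak error of order $\ep$ for the time marginals, uniformly in time.

Less is known on path space. For a Langevin equation with inertia and a purely periodic drift, Hairer and Pavliotis \cite{HP} obtained the Wasserstein rate $\ep^\alpha$, $\alpha<1/2$, for one-dimensional projections, and asked about higher dimensions. Fractional powers also appear in path-space bounds for fast--slow systems \cite{Ki,LW} and for Markov chains approximating diffusions \cite{KKM}. For sums of independent variables, on the other hand, the dyadic construction of Koml\'os, Major and Tusn\'ady \cite{KMT} gives the optimal error, which in the present scaling is $\ep\log(1/\ep)$. It was extended to random vectors in \cite{Ei,Za} and to real additive functionals of geometrically ergodic chains in \cite{MR}, and it was applied to discretizations of SDEs in \cite{Da,CG}. These results do not cover \eqref{eq:sde}, because the fast variables are driven by the slow one and the limit has multiplicative noise.

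In this paper we show that the Koml\'os--Major--Tusn\'ady rate holds for the fully coupled model, and that it cannot be improved. For nondegenerate potentials and small $\ep$,
\[
c\,\ep\log(1/\ep)\le \inf\Big(\E\sup_{0\le t\le T}|X^\ep_t-X^0_t|^p\Big)^{1/p}\le C\,\ep\log(1/\ep),
\]
where the infimum is over all couplings. The upper bound needs no nondegeneracy. To our knowledge no path-space rate was known for the $N$-scale model, and the sharp rate is new already for $V^\ep(x)=V(x,x/\ep)$.

We follow the dyadic idea of \cite{KMT}, but apply it directly to the bridges of the two Markov processes, so that iterated integrals never have to be coupled. The main difficulty is to bound the \emph{ratio} of the two transition densities, with no logarithmic loss, at distances up to $\sqrt{t\log(1/\ep)}$. We do this with Davies' exponential weights \cite{Dav}, corrected by the solutions of the cell problems (compare \cite{No}), and with a quadratic identity which upgrades a crude error bound to the sharp one. Only first-order correctors are needed. The midpoints of the bridges are coupled using Caffarelli's contraction theorem \cite{Ca} and F\"ollmer's drift \cite{Fo,Le}. The lower bound is an Erd\H{o}s--R\'enyi argument \cite{ER}.

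Section \ref{sec:setup} contains the assumptions and the main results. In Section \ref{sec:process} we construct the correctors and prove tail bounds, and in Section \ref{sec:densities} we compare the transition densities. The upper bound is proved in Section \ref{sec:upper} and the lower bound in Section \ref{sec:lower}.

\section{Setup and Statement of Main Results}\label{sec:setup}
We allow general scales $1=\ep_0>\ep_1>\cdots>\ep_N>0$, and consider \eqref{eq:sde} with
\[
V^\ep(x)=V\Big(x,\frac{x}{\ep_1},\ldots,\frac{x}{\ep_N}\Big),\qquad \ep:=\max_{1\le k\le N}\frac{\ep_k}{\ep_{k-1}} .
\]
The setting of \cite{DP} is $\ep_k=\ep^k$.

\begin{assumption}\label{ass}
The potential is $V=V_0(x_0)+V_1(x_0,x_1,\ldots,x_N)$ on $\R^d\times(\T^d)^N$, where:
\begin{enumerate}
\item $V_0$ is smooth and $\nabla^2V_0$ is bounded.
\item $V_1$ is smooth and bounded, and so are all of its derivatives.
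\end{enumerate}
\end{assumption}

\begin{remark}
This is the assumption of \cite{DP} without the requirement that $V_0$ be confining. Bounds on the derivatives of $V_1$ are used there as well, in Sections 3.2 and 5.
\end{remark}

We recall the effective coefficients. Let $Z_N=e^{-V_1/\sigma}$ and $\K_N=Z_NI$. For $k=N,\ldots,1$, let $\theta_k=(\theta_k^1,\ldots,\theta_k^d)$ be the solution, periodic and of mean zero in $x_k$, of
\[
\nabla_{x_k}\cdot\big(\K_k(e_j+\nabla_{x_k}\theta_k^j)\big)=0,
\]
and put
\[
\K_{k-1}e_j=\int_{\T^d}\K_k(e_j+\nabla_{x_k}\theta_k^j)\,dx_k,\qquad Z_{k-1}=\int_{\T^d}Z_k\,dx_k .
\]
With $\M=\K_0/Z_0$ and the free energy $\Psi=V_0-\sigma\log Z_0$, the coarse-grained process solves
\begin{equation}\label{eq:limit}
dX^0_t=b(X^0_t)\,dt+\sqrt{2\sigma\M(X^0_t)}\,dW_t,\qquad b=-\M\nabla\Psi+\sigma\nabla\cdot\M .
\end{equation}
Both processes start from the same law $\nu$. We write $\mathcal W_p(X^\ep,X^0)$ for the infimum of $(\E\sup_{t\le T}|X_t-Y_t|^p)^{1/p}$ over all pairs $(X,Y)$ in which $X$ has the law of $X^\ep$ and $Y$ has the law of $X^0$.

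\begin{theorem}[Rate of convergence on path space]\label{thm:upper}
Suppose that Assumption \ref{ass} holds and that $\int e^{c|x|^2}\nu(dx)<\infty$ for some $c>0$. For every $T>0$ and $1\le p<\infty$ there is a constant $C$ such that, for all scales with $\ep\le1/2$,
\[
\mathcal W_p(X^\ep,X^0)\le C\,\ep\log(1/\ep).
\]
The constant depends on $V$ only through $|\nabla V_0(0)|$ and the bounds in Assumption \ref{ass}.
\end{theorem}

The proof is given in Section \ref{sec:upper}. To state the lower bound, define for a unit vector $e$
\[
Q_e(x_0,x_1)=\frac{1}{Z_1}\,\big(e+\nabla_{x_1}(e\cdot\theta_1)\big)\cdot\K_1\big(e+\nabla_{x_1}(e\cdot\theta_1)\big).
\]
This is the local diffusivity in the direction $e$ at scale $\ep_1$, measured in harmonic coordinates. Its average in $x_1$ with weight $Z_1$ is $e\cdot\M(x_0)e$. We call $V$ \emph{nondegenerate} if $Q_e(x_*,\cdot)$ is nonconstant for some $e$ and some $x_*\in\R^d$.

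\begin{theorem}[Optimality of the rate]\label{thm:lower}
In the setting of Theorem \ref{thm:upper}, suppose that $V$ is nondegenerate. Then there is $c>0$ such that, for all sufficiently small $\ep$,
\[
\mathcal W_1(X^\ep,X^0)\ge c\,\ep_1\log(1/\ep_1).
\]
In particular, if $\ep_k=\ep^k$ then $\mathcal W_p(X^\ep,X^0)\asymp\ep\log(1/\ep)$ for every $1\le p<\infty$.
\end{theorem}

\begin{proposition}\label{prop:additive}
If $V_1=U_1(x_0,x_1)+U_2(x_0,x_2,\ldots,x_N)$ and $U_1$ is not independent of $x_1$, then $V$ is nondegenerate.
\end{proposition}

Both statements are proved in Section \ref{sec:lower}. For $N=1$ they settle the question completely: either $V$ does not depend on the fast variable and $X^\ep=X^0$, or the distance is of exact order $\ep\log(1/\ep)$.

\begin{remark}
Some condition is needed in Theorem \ref{thm:lower}. If $N=2$, $\ep_k=\ep^k$ and $V$ does not depend on $x_1$, then Theorem \ref{thm:upper} gives the rate $\ep^2\log(1/\ep)$. We do not determine the exact rate for general degenerate potentials with $N\ge2$, nor for scales with $\ep\gg\ep_1$.
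\end{remark}

Theorem \ref{thm:upper} also removes the growth conditions from the qualitative result.

\begin{corollary}
Let $V$ be any smooth function on $\R^d\times(\T^d)^N$ and let $\nu$ be any probability measure. Suppose that $X^0$, defined with $V_0=0$ and $V_1=V$, does not explode. Then, as $\ep\to0$, the probability that $X^\ep$ explodes before time $T$ tends to zero, and $X^\ep$ converges weakly to $X^0$ in $C([0,T];\R^d)$.
\end{corollary}
\begin{proof}
Multiply $V$ by a cutoff in $x_0$ which equals one on the ball of radius $R$. This changes neither process before it leaves the ball. Apply Theorem \ref{thm:upper} with a fixed starting point, let $R\to\infty$, and integrate with respect to $\nu$.
\end{proof}

\section{Properties of the Multiscale Process}\label{sec:process}
Replacing $V$ by $V/\sigma$ and rescaling time, we assume from now on that $\sigma=1$. We write
\[
\ell=\log(1/\ep),\qquad \la x\ra=1+|x|,\qquad f^\ep(x)=f(x,x/\ep_1,\ldots,x/\ep_N).
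\]
Constants $c,C$ never depend on the scales, and $O(\cdot)$ denotes a uniform pointwise bound. For a matrix field $S$ we set $(\nabla\cdot S)_i=\sum_j\partial_jS_{ij}$. If $S$ is skew-symmetric, then $\nabla\cdot S$ is divergence free.

\subsection{Correctors}
The variational formula
\[
e\cdot\K_{k-1}e=\min_v\int_{\T^d}(e+\nabla v)\cdot\K_k(e+\nabla v)\,dx_k
\]
shows that all the $\K_k$ are symmetric and uniformly positive definite. By elliptic regularity, $\K_k$, $Z_k$ and $\theta_k$ are bounded together with all their derivatives.

\begin{lemma}\label{lem:corr}
There are smooth functions $\chi_j$ and $r_0$, vector fields $r_j$ and $g$, and skew-symmetric matrix fields $S_j$ $(1\le j\le d)$, all of size $O(\ep)$, such that $\nabla\chi_j=O(1)$ and
\[
Z_N^\ep\,(e_j+\nabla\chi_j)=\K_0e_j+\nabla\cdot S_j+r_j,\qquad Z_N^\ep=Z_0+\nabla\cdot g+r_0 .
\]
Moreover $\int_QZ_N^\ep=(1+O(\ep))\int_QZ_0$ for every axis-parallel cube $Q$ of side $\ep_1$.
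\end{lemma}
\begin{proof}
If $f$ depends only on $x_0,\ldots,x_k$, then $\nabla(\ep_kf^\ep)=(\nabla_{x_k}f)^\ep+O(\ep)$. Fix $j$, and define
\[
\xi_0=e_j,\qquad \xi_k=\xi_{k-1}+\nabla_{x_k}(\theta_k\cdot\xi_{k-1}),\qquad \chi_j=\sum_{k=1}^N\ep_k(\theta_k\cdot\xi_{k-1})^\ep .
\]
Then $e_j+\nabla\chi_j=\xi_N^\ep+O(\ep)$. The field $\K_k\xi_k-\K_{k-1}\xi_{k-1}$ is divergence free and has mean zero in $x_k$. Write it as $\Delta_{x_k}\varphi$. It then equals $\nabla_{x_k}\cdot S^{(k)}$, where $S^{(k)}_{il}=\partial_l\varphi_i-\partial_i\varphi_l$ and the derivatives are in $x_k$. Summing over $k$ gives the first identity, with $S_j=\sum_k\ep_k(S^{(k)})^\ep$.

Similarly $Z_k-Z_{k-1}=\nabla_{x_k}\cdot g^{(k)}$, which gives the second identity. Summing only over $k\ge2$ gives $Z_N^\ep=Z_1^\ep+\nabla\cdot O(\ep\ep_1)+O(\ep)$. The divergence term has average $O(\ep)$ over $Q$, and the average of $Z_1^\ep$ over $Q$ is $Z_0(x)+O(\ep_1)$ for any $x\in Q$.
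\end{proof}

\subsection{Localization and tail bounds}
We use two standard facts. First, let $L=\rho^{-1}\nabla\cdot(a\nabla)$, where $a$ is symmetric, the coefficients are smooth, and $\rho$ and the eigenvalues of $a$ lie in $[1/C_0,C_0]$. Let $X$ be the diffusion generated by $L$, and let $p_t(x,y)=p_t(y,x)$ be its transition density with respect to $\rho\,dy$. Then
\begin{equation}\label{eq:aronson}
p_t(x,y)\le Ct^{-d/2}e^{-c|x-y|^2/t},\qquad \PP_x\Big(\sup_{s\le t}|X_s-x|\ge r\Big)\le Ce^{-cr^2/t},
\end{equation}
with constants depending only on $d$ and $C_0$; see \cite{Ar,SC,St}. Caccioppoli's inequality on parabolic cubes of side comparable to $\sqrt s$ then gives
\begin{equation}\label{eq:gradL1}
\int_0^t\|\nabla p_s(x,\cdot)\|_{L^1}\,ds\le C\sqrt t .
\end{equation}

Second, suppose that $\partial_tw=\alpha:\nabla^2w+\beta\cdot\nabla w+\gamma w+f$ in $(-1,0]\times\{|x|<1\}$. Here $\alpha$ is uniformly elliptic and Lipschitz in $(t,x)$, and $\beta,\gamma$ are bounded with bounded spatial gradients. The interior $W^{2,1}_q$ estimates \cite[Ch.~VII]{Li}, applied to $w$ and to $\nabla w$, give
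\begin{equation}\label{eq:interior}
(|w|+|\nabla w|+|\nabla^2w|)(0,0)\le C\big(\|w\|_{L^2}+\|f\|_\infty+\|\nabla f\|_\infty\big).
\end{equation}

\begin{lemma}\label{lem:tails}
For every $T$ there are $c,C>0$ such that both $X=X^\ep$ and $X=X^0$ satisfy
\[
\PP_x\Big(\sup_{t\le T}|X_t|>R\Big)\le e^{-cR^2}\qquad\text{for }R\ge C\la x\ra .
\]
\end{lemma}
\begin{proof}
Let $\tau_0=0$, and let $\tau_{j+1}$ be the first time after $\tau_j$ at which $X$ is at distance $\la X_{\tau_j}\ra^{-1}$ from $X_{\tau_j}$. Then $\la X_t\ra^2\le s_j:=\la x\ra^2+3j$ for $t\le\tau_j$. The oscillation of $V_0$ on each of these balls is bounded by a constant. So \eqref{eq:aronson} applies, and $\tau_{j+1}-\tau_j\ge c/s_j$ with conditional probability at least $1/2$. Hence
\[
\E[e^{-\lambda(\tau_{j+1}-\tau_j)}\mid\mathcal F_{\tau_j}]\le e^{-c\lambda/s_j}\qquad\text{if }0<\lambda\le s_j .
\]
Let $n$ be the last index with $s_n\le R^2$. For $\la x\ra^2\le\lambda\le R^2$, the probability in the lemma is at most
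\[
\PP(\tau_n\le T)\le\exp\big(\lambda T+C\lambda-c\lambda\log(R^2/\lambda)\big).
\]
Take $\lambda$ to be a sufficiently small multiple of $R^2$.
\end{proof}

We may therefore concentrate on starting points $x_\circ$ with $\la x_\circ\ra\le A\sqrt\ell$, where $A$ is a large constant. Multiply $V_0-V_0(x_\circ)$ by a standard cutoff which equals one within distance $\ell^{-1/2}$ of $x_\circ$ and vanishes beyond twice that distance. The result $U$ satisfies
\[
|U|\le C,\qquad|\nabla U|\le C\la x_\circ\ra\le C\sqrt\ell,\qquad|\nabla^2U|\le C\ell ,
\]
where constants now depend on $A$. The \emph{local model} is
\[
\rho=e^{-U}Z_N^\ep,\quad a=\rho I,\quad \bar\rho=e^{-U}Z_0,\quad\bar a=\bar\rho\M,\quad
L=\rho^{-1}\nabla\cdot(a\nabla),\quad\bar L=\bar\rho^{-1}\nabla\cdot(\bar a\nabla).
\]
These operators agree with the generators of $X^\ep$ and $X^0$ within distance $\ell^{-1/2}$ of $x_\circ$. We have $\bar L=\M:\nabla^2+\bar b\cdot\nabla$ with $|\bar b|\le C\la x_\circ\ra$ and $|\nabla\bar b|\le C\ell$. Multiplying the identities of Lemma \ref{lem:corr} by $e^{-U}$ and renaming $S_j,g,r_j,r_0$, we obtain
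\begin{equation}\label{eq:corr}
a(e_j+\nabla\chi_j)=\bar ae_j+\nabla\cdot S_j+r_j,\qquad\rho=\bar\rho+\nabla\cdot g+r_0,
\end{equation}
where $\chi_j,S_j,g=O(\ep)$ and $r_j,r_0=O(\ep\la x_\circ\ra)$.

\section{Properties of the Transition Densities}\label{sec:densities}
In this section we work with the local model and assume that $\ep$ is small. Let $p_t$ and $\bar p_t$ be the symmetric transition densities of $L$ and $\bar L$. Given $B\ge1$, we call $(t,x,y)$ \emph{$B$-moderate} if
\[
0<t\le\eta\ell^{-2},\qquad|x-y|\le B\sqrt{t\ell}.
\]
Here $\eta>0$ is taken sufficiently small in terms of $A$ and $B$. Constants may depend on $A$ and $B$, but not on $\eta$.

Let $\dd$ be the Riemannian distance of the metric $\M^{-1}$. This metric is uniformly elliptic and has bounded derivatives. So there is $r_\circ>0$ such that geodesics of length at most $r_\circ$ are minimizing, and $\dd^2$ is smooth with bounded derivatives on $\{\dd\le r_\circ\}$. On this set
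\[
\nabla_x\dd^2\cdot\M(x)\nabla_x\dd^2=4\dd^2,\qquad \dd^2(x,y)=(x-y)\cdot\M(y)^{-1}(x-y)+O(|x-y|^3),
\]
and the expansion may be differentiated twice in $x$.

\subsection{The coarse-grained density}
\begin{proposition}\label{prop:limitkernel}
For $B$-moderate $(t,x,y)$ we have $\bar p_t(x,y)\asymp t^{-d/2}e^{-\dd^2(x,y)/4t}$, and
\[
\nabla_x\log\bar p_t=-\frac{\M(y)^{-1}(x-y)}{2t}+O(\ell),\qquad
\nabla_x^2\log\bar p_t=-\frac{\M(y)^{-1}}{2t}+O\Big(\frac{\ell}{\sqrt t}\Big).
\]
\end{proposition}
\begin{proof}
Fix $y$ and work in $\mathcal O=\{x:\dd(x,y)<\ell^{-1/2}\}$. Let
\[
H=\bar\rho(y)^{-1}\det\M(y)^{-1/2}(4\pi t)^{-d/2}e^{-\dd^2/4t}.
\]
Then $(\partial_t-\bar L)H=\mathcal VH$, where $\mathcal V=(\bar L\dd^2-2d)/4t$ satisfies $|\mathcal V|\le C\sqrt\ell\,\dd/t$ and $|\nabla\mathcal V|\le C\sqrt\ell/t$.

Choose $C_1\ge1$ with $\bar L\dd^2\le2C_1$ in $\mathcal O$, and put $s=(\dd^2+4C_1t)^{1/2}$. Then $\nabla s\cdot\M\nabla s\le1$ and
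\[
\partial_ts-\bar Ls-2\M\nabla\log H\cdot\nabla s\ \ge\ \frac{2C_1}{s}-\frac{C_1}{s}+\frac{\dd^2}{ts}\ \ge\ \frac{s}{4t}.
\]
Let $\lambda$ be a large multiple of $\sqrt\ell$, so that $\lambda s/4t\ge|\mathcal V|+\lambda^2$ for $t\le\eta\ell^{-2}$. Then $He^{\lambda s}$ is a supersolution and $He^{-\lambda s}$ is a subsolution in $\mathcal O$. Both have the same initial trace as $\bar p_t(\cdot,y)$.

On $\partial\mathcal O$, up to time $t$, both $H$ and $\bar p$ are at most $\mathcal E:=Ct^{-d/2}e^{-c/(\ell t)}$, by \eqref{eq:aronson}. Comparison with the Dirichlet heat kernel of $\mathcal O$ gives
\[
He^{-\lambda s}-\mathcal E\le\bar p_t\le He^{\lambda s}+\mathcal E .
\]
For $3B$-moderate triples, $\lambda s\le C\ell\sqrt t$ and $\mathcal E/H\le C\exp(CB^2\ell-c/(\ell t))\le C\ell t$. Thus $w=\bar p_t/H-1$ is $O(\ell\sqrt t)$, which proves the first claim.

The function $w$ solves
\[
\partial_tw=\M:\nabla^2w+(\bar b+2\M\nabla\log H)\cdot\nabla w-\mathcal V(1+w).
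\]
Given a $B$-moderate triple $(t,x,y)$, consider the cylinder $t/2\le t'\le t$, $|z|\le\sqrt t$, in the moving coordinates $x'=y+(t'/t)(x-y)+z$. There the drift becomes $-z/t'+O(\ell)$, and its gradient is $O(1/t)$. After parabolic rescaling, \eqref{eq:interior} gives $\sqrt t\,|\nabla w|+t|\nabla^2w|\le C\ell\sqrt t$. The other two claims follow by differentiating $\log\bar p_t=\log H+\log(1+w)$.
\end{proof}

\subsection{Exponentially weighted semigroups}
It is convenient to state the next estimate at unit scale. Fix $C_0$, and let $0<\delta\le1\le\Lambda$. A \emph{$(\delta,\Lambda)$-system} consists of symmetric matrix fields $a,\bar a$ and functions $\rho,\bar\rho,\psi$, all smooth and bounded with bounded derivatives, such that:
\begin{enumerate}
\item $\rho$, $\bar\rho$ and the eigenvalues of $a,\bar a$ lie in $[1/C_0,C_0]$, and the first and second derivatives of $\bar a,\bar\rho$ are at most $C_0/\Lambda$.
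\item The identities \eqref{eq:corr} hold with $\chi_j,S_j,g,r_j,r_0$ bounded by $C_0\delta$ and $\nabla\chi_j$ bounded by $C_0$.
\item $|\nabla\psi|\le C_0\Lambda$ and $|\nabla^2\psi|,|\nabla^3\psi|\le C_0$.
\end{enumerate}
Define $L,\bar L$ as before. Put $\kappa=\delta\Lambda^2$, $m=\nabla\psi\cdot\bar a\nabla\psi/\bar\rho$, $\hat\psi=\psi+\chi\cdot\nabla\psi$, and
\[
P_t=e^{-\hat\psi}e^{t(L-m)}e^{\hat\psi},\qquad\bar P_t=e^{-\psi}e^{t(\bar L-m)}e^{\psi},\qquad G_t=P_t\rho^{-1},\qquad\bar G_t=\bar P_t\bar\rho^{-1}.
\]
Replacing $\psi$ by $-\psi$ turns $G_t,\bar G_t$ into their adjoints in $L^2(dx)$, and $P_t$ into its adjoint $P_t^*$ in $L^2(\rho)$. We write $\|\cdot\|_{p\to q}$ for the operator norm from $L^p$ to $L^q$.

\begin{proposition}\label{prop:tilt}
There are $c,C$, depending only on $d$ and $C_0$, such that $\|G_1\|_{1\to\infty}\le Ce^{C\kappa^2}$. If $\kappa\le c$, then also $\|G_1-\bar G_1\|_{1\to\infty}\le C\kappa$.
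\end{proposition}
\begin{proof}
\emph{Step 1: the weighted equation.} The function $w=P_tf$ satisfies $\int\rho\,\partial_tw\,\zeta+\mathcal B(w,\zeta)=0$ for $\zeta\in H^1$, where
\[
\mathcal B(w,\zeta)=\int a\nabla w\cdot\nabla\zeta+\beta\cdot(w\nabla\zeta-\zeta\nabla w)+qw\zeta,\qquad\beta=a\nabla\hat\psi,\quad q=\rho m-\beta\cdot\nabla\hat\psi .
\]
For $\bar P_t$ the corresponding coefficients are $\bar\rho$, $\bar a$, $\bar\beta=\bar a\nabla\psi$ and $0$. By \eqref{eq:corr},
\begin{equation}\label{eq:beta}
\beta=\beta_0+O(\delta\Lambda),\qquad\beta_0=\bar\beta+\nabla\cdot S',\qquad S'=\sum_jS_j\partial_j\psi=O(\delta\Lambda).
\end{equation}
Here $\beta_0=O(\Lambda)$ and $\nabla\cdot\beta_0=\nabla\cdot\bar\beta=O(1)$. Next,
\begin{align*}
\rho m&=\bar\rho m+\nabla\cdot(mg)+O(\kappa),\\
\beta\cdot\nabla\hat\psi&=\bar\rho m+(\nabla\cdot S')\cdot\nabla\psi+\nabla\cdot\big((\hat\psi-\psi)\beta_0\big)+O(\kappa).
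\end{align*}
Since $S'$ is skew, $(\nabla\cdot S')\cdot\nabla\psi=\nabla\cdot(S'^\top\nabla\psi)$. Therefore
\begin{equation}\label{eq:q}
q=\nabla\cdot O(\kappa)+O(\kappa).
\end{equation}

\emph{Step 2: $L^p$ bounds.} Let $f\ge0$, $1<p<\infty$ and $v=w^{p/2}$. Testing with $w^{p-1}$ and using \eqref{eq:beta} and \eqref{eq:q} gives
\begin{align*}
\frac1p\frac{d}{dt}\int\rho v^2+\frac{4(p-1)}{p^2}\int a\nabla v\cdot\nabla v&=-\frac{p-2}{p}\int\beta\cdot\nabla(v^2)-\int qv^2\\
&\le C(1+\kappa)\int(v^2+v|\nabla v|).
\end{align*}
Hence
\begin{equation}\label{eq:energy}
\frac{d}{dt}\int\rho v^2+c\,\frac{p-1}{p}\int|\nabla v|^2\le\frac{Cp^3}{p-1}(1+\kappa^2)\int\rho v^2 .
\end{equation}
We now use Nash's iteration, as in \cite{FS}. For $p\ge2$, the norm of $P_t$ on $L^p(\rho)$ is at most $e^{Cp(1+\kappa^2)t}$. Combine this with \eqref{eq:energy} for the exponent $2p$ and with Nash's inequality $\|v\|_2^{2+4/d}\le C\|\nabla v\|_2^2\|v\|_1^{4/d}$. It follows that the norm of $P_t$ from $L^p(\rho)$ to $L^{2p}(\rho)$ is at most $(Ct^{-d/2})^{1/2p}e^{Cp(1+\kappa^2)t}$. Composing these bounds with exponents $2^jp$ and times $3\cdot4^{-j-1}t$, $j\ge0$, gives
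\begin{equation}\label{eq:ultra}
\|P_t\|_{p\to\infty}\le Ct^{-d/2p}e^{Cp(1+\kappa^2)t}\qquad(p\ge2).
\end{equation}
The same bound holds for $P_t^*$, and the first assertion follows by duality.

From now on $\kappa\le1$. For $1<p\le2$, H\"older's inequality gives $\|\nabla w\|_p\le2\|\nabla v\|_2\|w\|_p^{1-p/2}$. So \eqref{eq:energy} implies
\begin{equation}\label{eq:gradp}
\int_s^{s+1}\|\nabla P_tf\|_p^2\,dt\le C_p\|P_sf\|_p^2 .
\end{equation}
By linearity this extends to signed $f$. All these bounds also hold for $\bar P_t$, which is the special case $a=\bar a$, $\rho=\bar\rho$, $\chi=0$.

\emph{Step 3: smooth data.} Let $E_{t,\tau}=G_t\rho\bar G_\tau-\bar G_{t+\tau}$. We claim that for $0<\tau\le1$,
\begin{equation}\label{eq:smooth}
\|E_{1,\tau}\|_{2\to2}+\|E_{1,\tau}\|_{2\to\infty}\le C_\tau\kappa .
\end{equation}
Let $w(t)=\bar P_{t+\tau}f$ and
\[
\omega=|w|+|\nabla w|+|\nabla^2w|+\Lambda^{-1}\big(|\partial_tw|+|\nabla\partial_tw|\big).
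\]
The equation for $w$ is $\partial_tw=\bar Lw+2(\bar\beta/\bar\rho)\cdot\nabla w+(\bar L\psi)w$. The drift $2\bar\beta/\bar\rho$ has size $O(\Lambda)$, but its gradient is $O(1)$. Consider a cylinder which moves along an integral curve of $-2\bar\beta/\bar\rho$. In it the coefficients satisfy the hypotheses of \eqref{eq:interior} uniformly, since $\Lambda|\nabla(\bar a/\bar\rho)|\le C$. Apply \eqref{eq:interior} in such cylinders, first to $w$ and then to $\partial_tw$, which solves the same equation and is $O(\Lambda(|w|+|\nabla w|+|\nabla^2w|))$. The flow has bounded Jacobian, so we may also integrate the squared estimates over the centres of the cylinders. This gives
\begin{equation}\label{eq:omega}
\|\omega(t)\|_2+\|\omega(t)\|_\infty\le C_\tau\|f\|_2\qquad(0\le t\le1).
\end{equation}

Put $\hat w=w+\chi\cdot\nabla w$, so that $|\hat w-w|\le C\delta\omega$ and $|\hat w|+|\nabla\hat w|\le C\omega$. Then
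\begin{equation}\label{eq:residual}
\Big|\int\rho\,\partial_t\hat w\,\zeta+\mathcal B(\hat w,\zeta)\Big|\le C\kappa\int\omega\,(|\zeta|+|\nabla\zeta|).
\end{equation}
To see this, subtract the weak form of the equation for $w$ and compare the four terms.
\begin{itemize}
\item By \eqref{eq:corr}, $\rho\,\partial_t\hat w-\bar\rho\,\partial_tw=\nabla\cdot(g\,\partial_tw)+O(\delta\Lambda\omega)$.
\item Also $a\nabla\hat w-\bar a\nabla w=\nabla\cdot(\sum_jS_j\partial_jw)+O(\delta\omega)$, and the first term is orthogonal to $\nabla\zeta$.
\item In the drift term we may replace $\beta$ by $\beta_0$, and it then equals $\int2\hat w\beta_0\cdot\nabla\zeta+(\nabla\cdot\bar\beta)\hat w\zeta$. Replace $\hat w$ by $w$, and use $w\beta_0=w\bar\beta+\nabla\cdot(wS')+O(\delta\Lambda\omega)$. What remains is the drift term for $w$. Each replacement costs at most $C\delta\Lambda\int\omega(|\zeta|+|\nabla\zeta|)$.
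\item The term $\int q\hat w\zeta$ is bounded by \eqref{eq:q} and an integration by parts.
\end{itemize}
Taking $\zeta=P^*_{1-t}\zeta_0$ in \eqref{eq:residual} and integrating in time gives
\[
\Big|\int\rho\,\big(\hat w(1)-P_1\hat w(0)\big)\zeta_0\Big|\le C\kappa\int_0^1\!\!\int\omega(1-s)\big(|P_s^*\zeta_0|+|\nabla P_s^*\zeta_0|\big)\,dx\,ds .
\]
By \eqref{eq:gradp} with $p=2$, the right side is at most $C_\tau\kappa\|f\|_2\|\zeta_0\|_2$. Now let $p$ be the exponent conjugate to $2d$. By \eqref{eq:ultra} and duality, $\|P_s^*\zeta_0\|_p\le Cs^{-1/4}\|\zeta_0\|_1$. By \eqref{eq:gradp}, $\int_s^{2s}\|\nabla P^*_t\zeta_0\|_p\,dt\le Cs^{1/4}\|\zeta_0\|_1$. Summing over dyadic $s$, the right side is also at most $C_\tau\kappa\|f\|_2\|\zeta_0\|_1$. Replacing $\hat w$ by $w$ costs $C_\tau\delta\|f\|_2$ in $L^2$ and in $L^\infty$. This proves \eqref{eq:smooth}.

\emph{Step 4: rough data.} Let $D_t=G_t-\bar G_t$ and $n(t)=\|D_t\|_{2\to2}$. For $\delta^2\le t\le1$, measuring time in units of $t$ and length in units of $\sqrt t$ produces a $(\delta/\sqrt t,\max(1,\Lambda\sqrt t))$-system with the same $C_0$. Its value of $\kappa$ is
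\[
\kappa_t=\max(\delta/\sqrt t,\ \kappa\sqrt t),
\]
and the $L^2\to L^2$ norm is unchanged by this scaling. Let $E'$ be the operator $E$ for the weight $-\psi$. The semigroup property gives the identity
\[
D_{2t}=D_t\rho D_t+E_{t,t}+(E'_{t,t})^*-\bar G_t(\rho-\bar\rho)\bar G_t .
\]
By \eqref{eq:corr}, $\|(\rho-\bar\rho)u\|_{H^{-1}}\le C\delta\|u\|_{H^1}$. By \eqref{eq:omega}, $\bar G_1$ and its adjoint map $L^2$ boundedly into $H^1$. Together with \eqref{eq:smooth} and scaling, this yields a constant $C_1\ge1$ such that
\begin{equation}\label{eq:boot}
n(2t)\le C_1\big(\kappa_t+n(t)^2\big).
\end{equation}

To start the recursion, consider a system with $\Lambda=1$. Then $\mathcal B$ has bounded coefficients, so $P_t^*$ is an analytic semigroup with uniform constants and $\|G_1\|_{H^{-1}\to L^2}\le C$. The same holds for $\bar G_1$. The equation and \eqref{eq:gradp} give $\|\bar\rho(f-\bar P_\tau f)\|_{H^{-1}}\le C\sqrt\tau\|f\|_2$. Since
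\[
D_1\bar\rho=D_1\bar\rho(I-\bar P_\tau)+G_1(\bar\rho-\rho)\bar P_\tau+E_{1,\tau}\bar\rho ,
\]
we get $n(1)\le C\sqrt\tau+C_\tau\delta$. So there is $\delta_*\le1/(8C_1^2)$ such that $n(1)\le1/(4C_1)$ whenever $\Lambda=1$ and $\delta\le\delta_*$.

Now take any system with $\kappa\le\delta_*/2$. Let $t_0$ be the least power of two with $\delta/\sqrt{t_0}\le\delta_*$. Then $t_0\le1/4$ and $\Lambda\sqrt{t_0}\le1$, so $n(t_0)\le1/(4C_1)$. For $t_0\le t\le1$ we have $\kappa_t\le\delta_*$. By induction, \eqref{eq:boot} gives $n(t)\le1/(4C_1)$ and
\[
n(2t)\le C_1\kappa_t+\tfrac14n(t)
\]
for all dyadic $t\in[t_0,1]$. Since $\kappa_{t/2}\le\sqrt2\,\kappa_t$ and $n(t_0)\le C\kappa_{t_0}$, it follows that $n(t)\le C\kappa_t$ for these $t$. In particular $n(1/4)\le C\kappa$.

\emph{Step 5: the pointwise bound.} We have $D_{2t}=P_tD_t+E_{t,t}$. With $t=1/4$, \eqref{eq:ultra} and the rescaled form of \eqref{eq:smooth} give $\|D_{1/2}\|_{2\to\infty}\le C\kappa$. The same bound for $-\psi$ gives $\|D_{1/2}\|_{1\to2}\le C\kappa$. Finally,
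\[
D_1=P_{1/2}D_{1/2}+E_{1/2,1/4}\,\bar\rho\,\bar G_{1/4},
\]
and both terms map $L^1$ into $L^\infty$ with norm at most $C\kappa$.
\end{proof}

\subsection{The ratio of the two densities}
\begin{proposition}\label{prop:ratio}
For $B$-moderate $(t,x,y)$, put $\delta=\ep/\sqrt t$, $\Lambda=1+|x-y|/\sqrt t$ and $\kappa=\delta\Lambda^2$. There are $c,C>0$ such that, if $\delta\Lambda\le c$, then
\[
\Big|\log\frac{p_t(x,y)}{\bar p_t(x,y)}\Big|\le C(\kappa+\kappa^2).
\]
\end{proposition}
\begin{proof}
Write $\dd=\dd(x,y)$, $\lambda=\dd/2t$ and $\mathcal H=t^{-d/2}e^{-\dd^2/4t}$. Extend the geodesic from $y$ through $x$ to a point $o$ with $\dd(o,y)=r_\circ/2$; if $x=y$, use any geodesic. Let $\psi=\lambda\varpi(\dd(o,\cdot))$, where $\varpi$ is a fixed smooth function with $\varpi(s)=s$ on $[r_\circ/4,3r_\circ/4]$ which is constant near $0$ and on $[r_\circ,\infty)$. Then $\psi(y)-\psi(x)=\lambda\dd$, and $m=\nabla\psi\cdot\M\nabla\psi$ equals $\lambda^2$ within $\dd$-distance $r_\circ/4$ of $y$.

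In units of $t$ and $\sqrt t$, the local model with this $\psi$ is a $(\delta,\Lambda)$-system. Indeed $\Lambda\sqrt{t\ell}\le C$, $\lambda t\le C$ and $\ep\la x_\circ\ra\le C\delta$. By the Feynman--Kac formula and \eqref{eq:aronson}, the kernel of $e^{t(L-m)}$ at $(x,y)$ differs from $e^{-\lambda^2t}p_t(x,y)$ by at most $Ct^{-d/2}e^{-c/t}$, and likewise for $\bar L$. We have $\lambda\dd-\lambda^2t=\dd^2/4t$ and $e^{\lambda\dd-c/t}\le\ep$. So the kernels of $G_1$ and $\bar G_1$ at the rescaled points are
\[
e^{O(\delta\Lambda)}\big(p_t/\mathcal H+O(\ep)\big)\qquad\text{and}\qquad\bar p_t/\mathcal H+O(\ep).
\]
Since $\bar p_t\asymp\mathcal H$, Proposition \ref{prop:tilt} gives $p_t\le Ce^{C\kappa^2}\bar p_t$. It also gives $|p_t/\bar p_t-1|\le C\kappa\le1/2$ when $\kappa$ is below a constant $c_1$. These bounds are also available for $CB$-moderate triples, and we choose $c_1$ accordingly.

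It remains to bound $p_t$ from below when $\kappa>c_1$. Let $n=\lceil C_2\kappa^2\rceil$, and let $z_0=x,z_1,\ldots,z_n=y$ be equally spaced along the geodesic. Consider points with $|w_i-z_i|\le\sqrt{t/n}$, $w_0=x$ and $w_n=y$. Each triple $(t/n,w_i,w_{i+1})$ is $CB$-moderate, and its value of $\kappa$ is at most $C(\kappa/\sqrt n+\delta\sqrt n)$. Note that $\delta\kappa=(\delta\Lambda)^2$. So this value is below $c_1$ if we take $C_2$ large and then $c$ small. Hence
\[
p_{t/n}(w_i,w_{i+1})\ge c(t/n)^{-d/2}e^{-n\dd^2(w_i,w_{i+1})/4t}.
\]
The function $\sum_i\dd^2(w_i,w_{i+1})$ has bounded Hessian and attains its minimum $\dd^2/n$ at $(z_i)$. It is therefore at most $\dd^2/n+Ct$ at the points considered. Integrating over these points in the Chapman--Kolmogorov equation gives $p_t\ge e^{-Cn}\mathcal H\ge e^{-C\kappa^2}\bar p_t$.
\end{proof}

\section{Proof of the Rate of Convergence}\label{sec:upper}
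The proof of Theorem \ref{thm:upper} has three parts.
\begin{enumerate}
\item We turn the bound on the ratio of the densities into a coupling of the midpoints of two bridges.
\item We repeat this at every dyadic level, to couple the processes over a time of order $\ell^{-2}$.
\item We concatenate about $\ell^2$ such couplings. The errors at their endpoints are of order $\ep$ and nearly centred, so they add up to $\ep\ell$.
\end{enumerate}
Below, $\Gamma$ denotes a nonnegative random variable with $\E e^{\Gamma}\le C$.

\subsection{Coupling the midpoints}
\begin{lemma}\label{lem:transport}
Let $\mathcal Q$ be a convex body with $0\in\mathcal Q\subset\{|z|\le R\}$, where $R\ge1$. Let $\mu\propto e^{-F}dz$ be a probability measure on $\mathcal Q$ with $\nabla^2F\ge I/C_0$ and $|\nabla F(0)|\le C_0$. Let $\mu'\propto e^\phi\mu$ be another probability measure, where
\[
|\phi|\le C_0(u+u^2),\qquad u(z)=u_0+\delta|z|^2,\qquad0\le\delta\le u_0 .
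\]
There are $c,C$, depending only on $d$ and $C_0$, such that if $\delta R\le c$ then $\mu$ and $\mu'$ have a coupling with $|Z-Z'|\le C(u_0+\delta\Gamma)$.
\end{lemma}
\begin{proof}
Integration by parts gives $\int z\cdot\nabla F\,d\mu\le d$, so $\int|z|\,d\mu\le C$. By Caffarelli's theorem \cite{Ca}, $\mu$ is the image of the standard Gaussian measure $\gamma$ under a $\sqrt{C_0}$-Lipschitz map $\mathcal T$. It follows that $|\mathcal T(z)|\le\min(C\la z\ra,R)$. Thus $f=e^{\phi\circ\mathcal T}$ satisfies
\[
|\log f|\le C(v+v^2),\qquad v(z)=u_0+\delta\min(|z|,R)^2 .
\]
It suffices to couple $\gamma$ with the normalization of $f\gamma$, and then to apply $\mathcal T$.

Let $\mathcal N$ have law $\gamma$. F\"ollmer's process \cite{Fo,Le} is the solution of
\[
dY_t=dW_t+\frac{\mathbf m_t(Y_t)}{\sqrt{1-t}}\,dt,\quad Y_0=0,\qquad \mathbf m_t(z)=\frac{\E[\mathcal Nf(z+\sqrt{1-t}\,\mathcal N)]}{\E[f(z+\sqrt{1-t}\,\mathcal N)]}.
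\]
It is a Doob transform of Brownian motion, and the law of $Y_1$ is proportional to $f\gamma$.

We claim that $|\mathbf m_t(z)|\le Cv(z)$. Write $v=v(z)$ and $\tilde f=f(z+\sqrt{1-t}\,\mathcal N)$. Since $v(z+\sqrt{1-t}\,\mathcal N)\le2v+2\delta\min(|\mathcal N|,R)^2$ and $\delta R$ is small,
\[
|\log\tilde f|\le C(v+v^2)+|\mathcal N|^2/8 .
\]
If $v\le1$, then also $|\log\tilde f|\le Cv(1+|\mathcal N|^4)$, because $\delta\le v$. In this case $|\E[\mathcal N(\tilde f-1)]|\le Cv$ and $\E\tilde f\ge c$. If $v>1$, Jensen's inequality gives
\[
e^{|\mathbf m_t(z)|^2/8}\le\E[e^{|\mathcal N|^2/8}\tilde f]/\E\tilde f\le e^{Cv^2}.
\]
This proves the claim.

The quantity $\Delta=\sup_{t\le1}|Y_t-W_t|$ is therefore finite, and
\[
\Delta\le C\sup_tv(Y_t)\le C\Big(u_0+2\delta\sup_t|W_t|^2+2\delta R\Delta\Big).
\]
Absorb the last term, and take $\Gamma=\sup_t|W_t|^2/4$.
\end{proof}

We return to the local model. Fix $B$, and let $K\ep^2\ell\le t\le\eta\ell^{-2}$ with $K$ large in terms of $A$ and $B$. Let $\mathcal Q_t$ be a cube centred at $0$ and tiled by cells of side $\ep_1$, such that
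\[
\{|z|\le B\sqrt{t\ell}\}\subset\mathcal Q_t\subset\{|z|\le2\sqrt d\,B\sqrt{t\ell}\}.
\]
For $|x-y|\le2B\sqrt{t\ell}$, let $\mu_{x,y}$ be the probability measure on $\mathcal Q_t$ whose density at $z$ is proportional to
\[
p_t(x,w)\,p_t(w,y)\,\rho(w),\qquad w=\tfrac12(x+y)+z .
\]
This is the law of the centred midpoint of a bridge of duration $2t$, conditioned to lie in $\mathcal Q_t$. Let $\mu_x$ be the probability measure on $\mathcal Q_t$ with density proportional to $p_t(x,x+z)\rho(x+z)$. Define $\bar\mu_{x,y}$ and $\bar\mu_x$ in the same way from $\bar p$ and $\bar\rho$.

\begin{lemma}\label{lem:mid}
For any two such pairs there is a coupling of $\mu_{x,y}$ and $\bar\mu_{x',y'}$ with
\begin{equation}\label{eq:mid}
|Z-Z'|\le C\ell\sqrt t\,\big(|x-x'|+|y-y'|\big)+C\ep\Big(1+\frac{|x-y|^2}{t}+\Gamma\Big).
\end{equation}
There is also a coupling of $\mu_x$ and $\bar\mu_x$ with $|Z-Z'|\le C\ep(1+\Gamma)$.
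\end{lemma}
\begin{proof}
Let $F(x,y,z)=-\log[\bar p_t(x,w)\bar p_t(w,y)\bar\rho(w)]$, and let $\M$ be evaluated at $(x+y)/2$. Proposition \ref{prop:limitkernel} and the symmetry of $\bar p_t$ give
\[
\nabla_zF=\frac{\M^{-1}z}{t}+O(\ell),\qquad\nabla_z^2F=\frac{\M^{-1}}{t}+O\Big(\frac\ell{\sqrt t}\Big),\qquad\nabla_xF=\frac{\M^{-1}(x-y)}{4t}+O(\ell),
\]
and a similar formula for $\nabla_yF$. Since $\ell\sqrt t\le\sqrt\eta$, the measure $\bar\mu_{x,y}$ satisfies the hypotheses of Lemma \ref{lem:transport} in units of $\sqrt t$, with $R=2\sqrt d\,B\sqrt\ell$.

The leading terms of $\nabla_xF$ and $\nabla_yF$ do not depend on $z$. Integrating along the segment from $(x,y)$ to $(x',y')$ shows that $\bar\mu_{x',y'}\propto e^\phi\bar\mu_{x,y}$ with $|\phi|\le C\ell(|x-x'|+|y-y'|)$. Lemma \ref{lem:transport} with $\delta=0$ couples these two measures within the first term of \eqref{eq:mid}.

Next let $\tilde\mu$ have density $\mu_{x,y}(Q)/\bar\mu_{x,y}(Q)$ with respect to $\bar\mu_{x,y}$ on each cell $Q$. It gives each cell the same mass as $\mu_{x,y}$, so these two measures can be coupled within distance $\sqrt d\,\ep$. Put $\delta=\ep/\sqrt t$ and
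\[
u(z)=\delta\big(1+|x-y|^2/t+|z|^2/t\big).
\]
On the cell containing $z$, the function $\log[\bar p_t(x,w)\bar p_t(w,y)e^{-U(w)}]$ varies by at most $C\ep(|z|/t+\ell)\le Cu(z)$. Since $\delta R\le CK^{-1/2}$, Proposition \ref{prop:ratio} applies to both factors. Together with the last statement of Lemma \ref{lem:corr}, it shows that $\tilde\mu\propto e^\phi\bar\mu_{x,y}$ with $|\phi|\le C(u+u^2)$. Lemma \ref{lem:transport} couples these two measures within $\sqrt t\cdot C\delta(1+|x-y|^2/t+\Gamma)$.

Gluing the three couplings proves \eqref{eq:mid}. The second assertion follows from the preceding paragraph with one factor $p_t$ in place of two.
\end{proof}

We take $\Gamma$ to be the least nonnegative number for which the bound holds, and we use a coupling that minimizes $\E e^\Gamma$. Such a coupling can be chosen measurably in the endpoints \cite[Cor.~5.22]{Vi}.

\subsection{Constructing the dyadic coupling}
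\begin{proposition}\label{prop:block}
Let $A\ge1$ and $q\ge2$. There are $\eta,C>0$ such that the following holds with $h=\eta\ell^{-2}$, for small $\ep$. If $\la x\ra\le A\sqrt\ell$, then there are copies $X$ of $X^\ep$ and $Y$ of $X^0$, both started at $x$, such that
\[
\PP\Big(\sup_{t\le h}|X_t-Y_t|>C\ep\ell\Big)\le\ep^{4q}.
\]
Moreover, $\zeta=X_h-Y_h+\chi(X_h)-\chi(x)$ satisfies
\[
\|\zeta\|_{L^q}\le C\ep,\qquad|\E\zeta|\le C\ep\la x\ra\sqrt h .
\]
\end{proposition}
\begin{proof}
We first couple the diffusions $X,Y$ of the local model with $x_\circ=x$. Let $h_k=2^{-k}h$, and let $n$ be the last index with $h_n\ge K\ep^2\ell$. Then $2^n\le\ep^{-2}$. Call a path \emph{regular} if, for each $k\le n$, its oscillation on every dyadic interval of length $h_k$ is at most $B\sqrt{h_k\ell}$. By \eqref{eq:aronson}, each process fails to be regular with probability at most $C\ep^{cB^2-2}$. Fix $B$ so that this is at most $\ep^{5q}$. Then fix $K$ and $\eta$ as required above, and so that regular paths stay within distance $\ell^{-1/2}$ of $x$.

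\emph{Construction.} We sample the values at time $h$, and then the midpoints of the dyadic intervals, level by level. Suppose that on an interval $I$ of length $2t$ the endpoint values $(w_1,w_2)$ of $X$ and $(w_1',w_2')$ of $Y$ are known, and that both increments are at most $2B\sqrt{t\ell}$. Draw $(Z,Z')$ from Lemma \ref{lem:mid}, and call the associated variable $\Gamma_I$.

Toss an independent coin whose probability of success is the probability that the centred midpoint of the $X$-bridge lies in $\mathcal Q_t$. On success, let the midpoint be $(w_1+w_2)/2+Z$. On failure, sample it from the bridge law conditioned on the complementary event. Do the same for $Y$ with $Z'$. If either increment is larger than $2B\sqrt{t\ell}$, sample the two midpoints independently and set $\Gamma_I=0$.

The values at time $h$ are sampled in the same way from $\mu_x$ and $\bar\mu_x$, with a variable $\Gamma_*$. Different intervals use independent randomness. After level $n$ we insert independent bridges. By the Markov property, $X$ and $Y$ have the correct laws.

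\emph{The uniform error.} Suppose that both paths are regular. Then all the coins succeeded, and
\begin{equation}\label{eq:end}
|X_h-Y_h|\le C\ep(1+\Gamma_*).
\end{equation}
Let $\mathrm{err}(I)$ be the larger of the values of $|X-Y|$ at the two ends of $I$. Let $\xi(I)$ be the norm of the increment of $X$ over $I$, divided by $|I|^{1/2}$. If $I'$ is a half of $I$, then \eqref{eq:mid} gives
\[
\mathrm{err}(I')\le\big(1+C\ell|I|^{1/2}\big)\,\mathrm{err}(I)+C\ep\big(1+\xi(I)^2+\Gamma_I\big).
\]
The product $\prod_k(1+C\ell\sqrt{h_k})$ is bounded. So along any chain $I_0\supset\cdots\supset I_n$ of dyadic intervals,
\[
\mathrm{err}(I_n)\le C\ep\Big(n+1+\Gamma_*+\sum_{k<n}\Gamma_{I_k}+\sum_{k<n}\xi(I_k)^2\Big).
\]

We now estimate these sums without assuming regularity. The intervals $J_k=I_{k-1}\setminus I_k$ $(1\le k\le n)$ and $J_{n+1}=I_n$ are disjoint, and $\xi(I_k)\le\sum_{i>k}2^{-(i-k-1)/2}\xi(J_i)$. By Young's convolution inequality, $\sum_k\xi(I_k)^2\le C\sum_i\xi(J_i)^2$. The Markov property and \eqref{eq:aronson} give $\E\exp(c\sum_i\xi(J_i)^2)\le C^{n+1}$. Successive conditioning gives $\E\exp(\Gamma_*+\sum_k\Gamma_{I_k})\le C^{n+1}$.

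There are $2^n\le\ep^{-2}$ chains, and $n\le C\ell$. By Markov's inequality and a union bound, the sums are at most $C\ell$ for all chains, except with probability $\ep^{5q}$. Within an interval of length $h_n$, a regular path moves by at most $B\sqrt{h_n\ell}\le C\ep\ell$. Thus there is an event $\Omega$ with $\PP(\Omega^c)\le3\ep^{5q}$ on which both paths are regular and $\sup|X-Y|\le C\ep\ell$.

\emph{The mean error.} By \eqref{eq:corr},
\[
\rho\,L(x_j+\chi_j)=\bar\rho\,\bar b_j+\nabla\cdot r_j=\rho\,\bar b_j+\nabla\cdot(r_j-\bar b_jg)+O(\ep\ell),
\]
and $r_j-\bar b_jg=O(\ep\la x_\circ\ra)$. It\^o's formula and \eqref{eq:gradL1} now give
\[
\E\zeta=\E\int_0^h\big(\bar b(X_s)-\bar b(Y_s)\big)\,ds+O\big(\ep\la x\ra\sqrt h+\ep\ell h\big).
\]
On $\Omega$ the paths stay in a ball where $\bar b=b$ has Lipschitz constant $C\la x\ra$, so the integral is $O(\la x\ra\ep\ell h)$. The contribution of $\Omega^c$ is $O(\la x\ra\ep^{5q})$. Since $\ell h\le\sqrt h$, we obtain $|\E\zeta|\le C\ep\la x\ra\sqrt h$.

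Finally, once a path reaches distance $\ell^{-1/2}$ from $x$, continue it with the original dynamics instead. This changes nothing on $\Omega$. By Lemma \ref{lem:tails}, \eqref{eq:aronson} and H\"older's inequality, $\|\zeta1_{\Omega^c}\|_{L^q}\le C\ep^2$ both before and after the change. So the bound on $\E\zeta$ persists, and the bound on $\|\zeta\|_{L^q}$ follows from \eqref{eq:end}.
\end{proof}

\subsection{Concatenating the couplings}
\begin{proof}[Proof of Theorem \ref{thm:upper}]
By Lemma \ref{lem:tails} and the assumption on $\nu$, the suprema of $|X^\ep|$ and $|X^0|$ on $[0,T+1]$ have Gaussian tails, uniformly in the scales. We may therefore assume that $\ep$ is small. Let $q=4p$, and choose $A$ so that $\PP(\sup_{t\le T+1}\la X^\ep_t\ra>A\sqrt\ell)\le\ep^{4q}$. Take $h$ from Proposition \ref{prop:block}.

Draw $X_0$ from $\nu$. On each interval $[kh,(k+1)h]$ with $kh\le T$, use Proposition \ref{prop:block} to continue $X$ and to construct a copy $Y^k$ of $X^0$ started from $X_{kh}$. If $\la X_{kh}\ra>A\sqrt\ell$, use independent copies instead. Then $X$ has the law of $X^\ep$. Let $\widehat X_t=Y^k_t$ for $kh\le t<(k+1)h$. There are $O(\ell^2)$ intervals, so the exceptional events have total probability $O(\ell^2\ep^{4q})$. By Lemma \ref{lem:tails} and H\"older's inequality they are negligible, and
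\begin{equation}\label{eq:hat}
\Big\|\sup_{t\le T}|X_t-\widehat X_t|\Big\|_{L^q}\le C\ep\ell .
\end{equation}

Each $Y^k$ determines its driving Brownian motion, since $\M$ is invertible. Join these into a single process $W$. It is a Brownian motion in the filtration which, at a time $t\in[kh,(k+1)h)$, contains $X_0$, all the earlier intervals, and $Y^k$ up to time $t$. In this filtration
\[
\widehat X_t=X_0+\int_0^tb(\widehat X_s)\,ds+\int_0^t\sqrt{2\M(\widehat X_s)}\,dW_s+R_t,\qquad R_t=\sum_{(k+1)h\le t}\big(X_{(k+1)h}-Y^k_{(k+1)h}\big).
\]
Let $\zeta_k$ be the variable $\zeta$ of the $k$-th interval. The corrector terms telescope, so $R_t=\sum_{(k+1)h\le t}\zeta_k+O(\ep)$. The terms with $\la X_{kh}\ra>A\sqrt\ell$ contribute $O(\ell^2\ep^2)$ in $L^q$. Split each remaining term into its conditional mean and a martingale difference. Burkholder's inequality and Proposition \ref{prop:block} give
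\begin{equation}\label{eq:R}
\Big\|\sup_{t\le T}|R_t|\Big\|_{L^q}\le C\ep h^{-1/2}+Ch^{-1}\ep\sqrt h\,\max_k\|\la X_{kh}\ra\|_{L^q}\le C\ep\ell .
\end{equation}

Let $Y$ solve \eqref{eq:limit} with this $W$ and with $Y_0=X_0$. The process $\Delta=\widehat X-Y-R$ is continuous and starts at $0$. The function $\sqrt\M$ is Lipschitz, and $|b(x)-b(y)|\le C\la y\ra|x-y|$. By It\^o's formula, the drift of $|\Delta|^q$ is at most $C_q\la Y\ra(|\Delta|^q+|R|^q)$. Put $\mathcal A_t=C_q\int_0^t\la Y_s\ra\,ds$. Then for every stopping time $\tau\le T$,
\[
\E\big[e^{-\mathcal A_\tau}|\Delta_\tau|^q\big]\le\E\sup_{t\le T}|R_t|^q .
\]
This is a weak $L^1$ bound on $\sup_te^{-\mathcal A_t}|\Delta_t|^q$, and it implies
\[
\E\sup_{t\le T}e^{-\mathcal A_t/2}|\Delta_t|^{2p}\le C\Big(\E\sup_{t\le T}|R_t|^q\Big)^{1/2}.
\]
By the Gaussian tail bound, $\E e^{\mathcal A_T/2}\le C$. The Cauchy--Schwarz inequality and \eqref{eq:R} now give $\|\sup_{t\le T}|\Delta_t|\|_{L^p}\le C\ep\ell$. Since $X-Y=(X-\widehat X)+R+\Delta$, the theorem follows from \eqref{eq:hat} and \eqref{eq:R}.
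\end{proof}

\section{Proof of the Lower Bound}\label{sec:lower}
We show that, over time intervals of length about $\ep_1^2\log(1/\ep_1)$, large increments are more frequent for $X^\ep$ than for $X^0$.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Fix $e$ and $x_*$ such that $Q_e(x_*,\cdot)$ is nonconstant, and put $m=e\cdot\M(x_*)e$.

\emph{Step 1: the frozen periodic diffusion.} Freeze $x_0=x_*$. Let $\Xi$ be the diffusion with generator $\mathcal G=Z_1^{-1}\nabla\cdot(\K_1\nabla)$, and let $\pi\propto Z_1\,dy$ be its invariant law on $\T^d$. The function $f(y)=e\cdot(y+\theta_1)$ satisfies $\mathcal Gf=0$, so
\[
e^{-f}\mathcal Ge^f=\mathcal G+2Z_1^{-1}\K_1\nabla f\cdot\nabla+Q_e .
\]
This periodic operator has a principal eigenvalue $\lambda_*$ with a positive periodic eigenfunction $\varphi$. Divide the eigenvalue equation by $\varphi$ and integrate against $\pi$. Since $\K_1\nabla f$ is divergence free,
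\[
\lambda_*=m+\int Z_1^{-1}\nabla\log\varphi\cdot\K_1\nabla\log\varphi\,d\pi .
\]
As $Q_e$ is nonconstant, so is $\varphi$. Thus $\lambda_*=m+4\gamma$ with $\gamma>0$. It follows that $\E_ye^{e\cdot(\Xi_s-y)}\ge ce^{\lambda_*s}$ for all $y$ and $s$. Fix $s$ and then $R$ so large that
\[
\E_y\big[e^{e\cdot(\Xi_s-y)};\ |\Xi_s-y|<R\big]\ge e^{(m+3\gamma)s}\qquad\text{for all }y .
\]

\emph{Step 2: transfer to $X^\ep$.} Let $\Delta=(X^\ep_{s\ep_1^2}-x)/\ep_1$. We claim that there is an open ball $\mathcal O$ with centre $x_*$ and radius $r$ such that, for small $\ep$,
\begin{equation}\label{eq:mgf}
\E_x\big[e^{e\cdot\Delta};\ |\Delta|<R\big]\ge e^{(m+2\gamma)s}\qquad(x\in\mathcal O).
\end{equation}
Otherwise \eqref{eq:mgf} fails along a sequence with $\ep\to0$, $x\to x_*$ and $x/\ep_1\to y$ in $\T^d$. The process $(X^\ep_{t\ep_1^2}-x)/\ep_1$ solves \eqref{eq:sde} with the potential $z\mapsto V^\ep(x+\ep_1z)$. This potential has $N-1$ microscales and satisfies Assumption \ref{ass} with uniform bounds. By Theorem \ref{thm:upper}, the process is within $o(1)$ in $\mathcal W_1$ of its coarse-grained version; for $N=1$ the two coincide. The latter has generator
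\[
e^{V_0}Z_1^{-1}\nabla_z\cdot(e^{-V_0}\K_1\nabla_z),
\]
with coefficients evaluated at $(x+\ep_1z,\,x/\ep_1+z)$. These converge locally uniformly, with their first derivatives, to the frozen coefficients shifted by $y$. So $\Delta$ converges in law to $\Xi_s-y$ under $\PP_y$. By lower semicontinuity this contradicts Step 1, which proves the claim. Shrinking $r$, we may also assume that $e\cdot\M e\le m+\gamma/2$ on $\mathcal O$.

\emph{Step 3: a functional that separates the two laws.} Put
\[
n=\Big\lfloor\frac{\log(1/\ep_1)}{4R}\Big\rfloor,\qquad J=\lceil1/\ep_1\rceil,\qquad t_j=\frac T2+jns\ep_1^2 .
\]
Then $t_J\le T$ for small $\ep$. For a path $w$ define
\[
\Sigma(w)=\sum_{j<J}\exp\big(e\cdot(w_{t_{j+1}}-w_{t_j})/\ep_1\big).
\]
The functional $\log\Sigma$ is $(2/\ep_1)$-Lipschitz for the uniform norm.

Let $\Omega$ be the event that $|X^\ep_t-x_*|<r/2$ for all $t\in[T/2,T]$. By Theorem \ref{thm:upper} and the support theorem for $X^0$, we have $\PP(\Omega)\ge c$ for small $\ep$. Divide $[t_j,t_{j+1}]$ into $n$ equal steps, and let $\Pi_j$ be the product of the factors $e^{e\cdot\Delta}1_{\{|\Delta|<R\}}$ over these steps. Then $0\le\Pi_j\le\ep_1^{-1/4}$ and $\Sigma(X^\ep)\ge\sum_j\Pi_j$.

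If $|X^\ep_{t_j}-x_*|<r/2$, then $n$ steps of length less than $R\ep_1$ cannot leave $\mathcal O$. In that case \eqref{eq:mgf} gives $\E[\Pi_j\mid\mathcal F_{t_j}]\ge e^{(m+2\gamma)ns}$. The martingale $\sum_j(\Pi_j-\E[\Pi_j\mid\mathcal F_{t_j}])$ has variance at most $J\ep_1^{-1/2}=o(J^2)$. Hence, on $\Omega$ and outside an event of probability $o(1)$,
\[
\Sigma(X^\ep)\ge\tfrac12Je^{(m+2\gamma)ns}.
\]

Let $\Omega'$ be the event that $X^0$ stays in $\mathcal O$ during $[T/2,T]$. The drift $b$ is bounded on $\mathcal O$. So the exponential martingale gives $\E[\Sigma(X^0);\Omega']\le2Je^{(m+\gamma/2)ns}$ for small $\ep$. Hence, on $\Omega'$ and outside an event of probability $o(1)$,
\[
\Sigma(X^0)\le Je^{(m+\gamma)ns}.
\]

Now take any coupling. With probability at least $c/2$, the event $\Omega$ occurs and neither exceptional event does. If $\Omega'$ fails, the two paths are at distance at least $r/2$. If $\Omega'$ holds, their distance is at least $\frac12\ep_1(\gamma ns-\log2)$. In both cases it is at least $c\,\ep_1\log(1/\ep_1)$.
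\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:additive}]
The factor $e^{-U_1}$ cancels from the cell problems with $k\ge2$. So $\K_1=e^{-U_1}\K'(x_0)$ and $Z_1=e^{-U_1}Z'(x_0)$. Fix $x_0$, and suppose that $Q_e(x_0,\cdot)$ is constant. Its $Z_1$-weighted mean is $e\cdot\M e$, which is at most $e\cdot\K'e/Z'$ by the variational formula. Its Lebesgue mean is
\[
\frac1{Z'}\Big(e\cdot\K'e+\int_{\T^d}\nabla_{x_1}(e\cdot\theta_1)\cdot\K'\nabla_{x_1}(e\cdot\theta_1)\,dx_1\Big).
\]
The two means are equal, so $\nabla_{x_1}(e\cdot\theta_1)=0$. The cell problem then gives $\K'e\cdot\nabla_{x_1}U_1=0$. If this holds for all $e$ and $x_0$, then $U_1$ does not depend on $x_1$.
\end{proof}

\end{document}
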